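\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\para}{\medskip\refstepcounter{thm}\textbf{\thethm}\ }
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{\textbf{On Injective Semimodules over Arbitrary Semirings and the Structure of V-Semirings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, over an arbitrary semiring, which semimodules have injective envelopes. They are exactly those satisfying one explicit implication in two variables, and the injective semimodules are the retracts of powers of the character semimodule that satisfy it. We deduce which semirings have nonzero injective semimodules and which admit a Baer-type test for injectivity. We then describe all V-semirings, up to a direct factor that is a V-ring, by two conditions on annihilators. This yields a classification of the congruence-simple V-semirings that are not rings, and solves the two problems on V-semirings posed by Abuhlail, Il'in, Katsov and Nam.

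\textbf{2020 Mathematics Subject Classifications}: Primary 16Y60, 16D50; Secondary 18G05, 06A12, 20M14
\end{abstract}

\section{Introduction}

Much of the homological classification of rings rests on two facts: every module has an injective envelope, and injectivity can be tested on one-sided ideals. Both fail for semirings. Over the nonnegative integers, for example, the zero semimodule is the only injective one. So any attempt to classify semirings by their injective semimodules meets a prior question: what are the injective semimodules over a given semiring, and which semimodules embed in them?

Wang \cite{Wan} proved that all semimodules over an additively idempotent semiring have injective envelopes. Katsov \cite{Kat} extended this to additively regular semirings, and Il'in \cite{Ili16} showed that no other semirings have this property. Il'in also studied the Baer criterion \cite{Ili08} and direct sums of injective semimodules \cite{Ili10}; a different notion of injectivity is developed in \cite{AIKN2}. To our knowledge, no criterion has been available for an individual semimodule over a general semiring.

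The situation is similar for \emph{V-semirings}, the semirings whose simple semimodules are all injective. Il'in \cite{Ili12} split every V-semiring into a V-ring and a zeroic V-semiring, and obtained an analog of Kaplansky's theorem in the commutative case. Abuhlail, Il'in, Katsov and Nam \cite{AIKN} described the V-semirings in several further classes, among them the division semirings and the semisimple semirings. They asked for descriptions of the $\mathrm J_s$-semisimple and of the Gelfand V-semirings \cite[Problems 1 and 3]{AIKN}. See also \cite{Ili17} and \cite{MT}.

Here we treat both subjects with no restriction on the semiring. Section 2 fixes the notation and recalls the facts on characters that we need.

Section 3 contains our first main result (Theorem \ref{main}): \emph{a left semimodule $M$ over a semiring $S$ has an injective envelope iff any $m,n\in M$ that satisfy
\[
rm+sn=rn+sn\quad\text{and}\quad rn+sm=rm+sm
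\]
for all $r,r',s\in S$ with $r+r'+s=s$ are equal.} The same theorem describes the injective semimodules. It implies that the existence of nonzero injective semimodules is decided by the T-nilpotence of one ideal (Theorem \ref{exist}). It also implies that injectivity can be tested either on the subsemimodules of three-generated semimodules or on no set of monomorphisms at all (Theorem \ref{baer}).

Section 4 contains our second main result (Theorem \ref{V}), an internal description of all V-semirings modulo V-rings, together with their simple semimodules. We deduce that every V-semiring is $\mathrm J_s$-semisimple (Corollary \ref{Js}), describe the Gelfand V-semirings (Theorem \ref{gelfand}), and classify the congruence-simple proper V-semirings by bounded semilattices (Theorem \ref{cs}). In particular, every simple proper V-semiring is finite (Corollary \ref{simple}).

Apart from textbook facts, the proofs use only two earlier results: Il'in's decomposition (Theorem \ref{ilin}) and, in the last corollary, a theorem of Katsov, Nam and Zumbr\"agel. We were unable to consult the text of \cite{Ili16}, and we claim no priority for the additive regularity of injective semimodules or for the special cases listed in Corollary \ref{cases}. Our general references are \cite{Gol} for semirings and \cite{Lam} for rings.

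\section{Preliminaries}

\para\label{basic}
Semirings have an identity and an absorbing zero. A semiring is \emph{proper} if it is not a ring. Semimodules are unital left semimodules unless stated otherwise, and a \emph{module} is a semimodule whose additive monoid is a group. The \emph{kernel} of a homomorphism is the preimage of $0$. The congruence generated by a set of pairs $(p,q)$ in a semimodule is the equivalence relation generated by the pairs $(tp+u,\,tq+u)$.

A subsemimodule $K$ is \emph{subtractive} if $k,\,k+m\in K$ implies $m\in K$. In that case $K$ is the zero class of the Bourne congruence, whose factor is written $M/K$. A nonzero semimodule is \emph{simple} if it has only the two trivial congruences, and is an \emph{atom} if it has only the two trivial subsemimodules. A simple semimodule has no nonzero proper subtractive subsemimodule, and every nonzero homomorphism out of it is one-to-one.

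A semimodule $E$ is \emph{injective relative to} an inclusion $A\subseteq B$ if every homomorphism $A\to E$ extends to $B$. It is \emph{injective} if this holds for all inclusions. An extension $M\subseteq N$ is \emph{essential} if the diagonal is the only congruence on $N$ that restricts to the diagonal of $M$. An \emph{injective envelope} is an injective essential extension.

\para\label{ll}
In any semimodule we write $m\le n$ if $m+c=n$ for some $c$. Homomorphisms preserve this preorder, but on a subsemimodule it need not be the induced one. For $r,s\in S$ we write
\[
r\ll s\iff r+r'+s=s\ \text{ for some } r'\in S,
\]
that is, iff $r+s\le s$ (cf.\ \cite{Weh}). The following rules are immediate.
\begin{itemize}
\item If $r\ll s$, then $r\le s$, $tr\ll ts$ and $rt\ll st$ for all $t\in S$.
\item If $r_1\le r\ll s\le s_1$, then $r_1\ll s_1$.
\item If $r_1\ll s$ and $r_2\ll s$, then $r_1+r_2\ll s$.
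\end{itemize}
Hence
\[
W(S):=\{r\mid r\ll s\text{ for some }s\}\quad\text{and}\quad Z(S):=\{r\mid r+s=s\text{ for some }s\}
\]
are ideals, and $Z(S)\subseteq W(S)$. The semiring is \emph{zeroic} if $Z(S)=S$. An ideal $H$ is \emph{right T-nilpotent} if for every sequence $h_1,h_2,\ldots$ in $H$ some product $h_k\cdots h_2h_1$ is zero.

\para\label{reg}
A semimodule is \emph{additively regular} if $2m\le m$ for all $m$. Its additive monoid is then an inverse monoid. We write $-m$ for the inverse of $m$ and put $m^\circ:=m+(-m)$. Since inverses are unique, both maps are endomorphisms and commute with all homomorphisms between additively regular semimodules. Moreover, $m\le n$ iff $m^\circ+n^\circ=n^\circ$. So if $A\subseteq B$ are both additively regular, the preorder of $A$ is induced by that of $B$. We also note that
\begin{equation}\label{inv}
m+n^\circ=n\ \text{ and }\ n+m^\circ=m\quad\Longrightarrow\quad m=n,
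\end{equation}
because $n=m+n^\circ=n+m^\circ+n^\circ=n+m^\circ=m$.

\para
Let $Q:=(\mathbb Q/\mathbb Z)\cup\{\infty\}$, where $\infty$ is absorbing. A \emph{character} of a commutative monoid is a monoid homomorphism into $Q$. The characters of $(S,+)$ form the \emph{character semimodule} $C$, with $(tg)(s):=g(st)$; it is additively regular. The homomorphisms $M\to C$ correspond bijectively to the characters $f$ of $M$: the character $f$ gives $m\mapsto(s\mapsto f(sm))$.

A semimodule is \emph{separative} if $2m=m+n=2n$ implies $m=n$. Part (1) of the next lemma goes back to Hewitt and Zuckerman \cite{HZ}. Part (2) adapts the use of characters in \cite{Wan,Kat}.

\begin{lem}\label{char}
(1) Every separative semimodule embeds in a power of $C$.

(2) Let $A\subseteq B$, and let $\varphi$ be a homomorphism from $A$ to a power of $C$. Suppose that $\varphi(a)\le\varphi(b)$ whenever $a,b\in A$ and $a\le b$ in $B$. Then $\varphi$ extends to $B$.
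\end{lem}

\begin{proof}
Call a submonoid $F$ a \emph{face} if $x+y\in F$ implies $x,y\in F$. A homomorphism from a face to $\mathbb Q/\mathbb Z$, extended by the value $\infty$, is a character.

(1) Suppose that no character separates $m$ and $n$. Consider the face $F:=\{x\mid x\le kn\text{ for some }k\ge1\}$. The zero map on $F$ shows that $m\in F$. Homomorphisms to $\mathbb Q/\mathbb Z$ separate the points of the group of differences of $F$, so $m+c=n+c$ for some $c\in F$. Hence $m+kn=(k+1)n$ for some $k\ge1$. If $k\ge2$, the elements $u:=m+(k-1)n$ and $v:=kn$ satisfy $2u=u+v=2v$, so $u=v$ and $k$ can be lowered. Thus $m+n=2n$. By symmetry $m+n=2m$, and so $m=n$.

(2) It suffices to extend the character $f$ of $A$ that belongs to one coordinate of $\varphi$. Put $F:=f^{-1}(\mathbb Q/\mathbb Z)$, and let $F'$ be the face of $B$ consisting of the elements that lie below some element of $F$. The hypothesis gives $F'\cap A=F$. If $a,b\in F$ and $a+x=b+x$ with $x\in F'$, then $a+c=b+c$ for some $c\in F$. So the group of differences of $F$ embeds in that of $F'$. As $\mathbb Q/\mathbb Z$ is divisible, $f|_F$ extends to a homomorphism $F'\to\mathbb Q/\mathbb Z$. The associated character of $B$ extends $f$.
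\end{proof}

\section{On injective semimodules and injective envelopes}

Throughout this section $S$ is an arbitrary semiring.

\begin{defn}
For elements $m,n$ of an $S$-semimodule, write
\[
m\lhd n\iff rm+sn=rn+sn\ \text{ for all } r\ll s,
\]
and write $m\approx n$ if both $m\lhd n$ and $n\lhd m$. The semimodule is \emph{$S$-separative} if $m\approx n$ implies $m=n$.
\end{defn}

Unlike the preorder, these relations are the same whether they are computed in a semimodule or in an extension of it.

\begin{lem}\label{tol}
(1) The relation $\approx$ is reflexive, symmetric, and compatible with the operations. Hence its transitive closure $\approx^*$ is a congruence.

(2) $m\approx0$ iff $W(S)m=0$.

(3) Every $S$-separative semimodule is separative.
\end{lem}

\begin{proof}
The defining equations are additive in $(m,n)$, and $r\ll s$ implies $rt\ll st$. This gives (1). The relation $m\lhd0$ says that $W(S)m=0$, and this implies $0\lhd m$, which gives (2).

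For (3), let $2m=m+n=2n$ and $r\ll s$. Writing $s=r+s'$, we get $rm+sn=r(m+n)+s'n=2rn+s'n=rn+sn$. Thus $m\lhd n$, and likewise $n\lhd m$.
\end{proof}

We first show that $S$-separativity is necessary for injectivity.

\begin{prop}\label{nec}
Let $E$ be injective relative to all inclusions $A\subseteq B$ in which $B$ is generated by at most three elements. Then $E$ is additively regular and $S$-separative.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $w,v\in E$ satisfy
\begin{equation}\label{dag}
rw+sv=r'w+sv\quad\text{whenever}\quad r+s=r'+s .
\end{equation}
Then $(r+s,s)\mapsto rw+sv$ is a well-defined homomorphism on the subsemimodule of $S^2$ generated by $(1,0)$ and $(1,1)$. An extension $\psi$ of it to $S^2$ gives $v=w+\psi(0,1)$. So (\ref{dag}) implies $w\le v$.

If $r+s=r'+s$, then $2r+s=r+r'+s=2r'+s$. Hence (\ref{dag}) holds for $w=2m$ and $v=m$, where $m\in E$ is arbitrary. Therefore $E$ is additively regular.

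\emph{Step 2.} Let $m\lhd n$ in $E$. Let $B$ be the semimodule with generators $x,y,\xi$ and relations
\[
x+\xi=y+\xi,\qquad r\xi+sy=r'\xi+sy\quad(\text{whenever } r+s=r'+s).
\]
We claim that $x\mapsto m+n$, $y\mapsto2n$ defines a homomorphism from the subsemimodule $A:=Sx+Sy$ to $E$.

Represent $\alpha x+\beta y+\gamma\xi$ by the triple $(\alpha,\beta,\gamma)\in S^3$. By \ref{basic}, two triples represent the same element of $B$ iff they are joined by a chain of moves of the types
\begin{align*}
\text{(I)}\quad&(a+t,\ b,\ c+t)\longleftrightarrow(a,\ b+t,\ c+t),\\
\text{(II)}\quad&(a,\ b+s,\ c+r)\longleftrightarrow(a,\ b+s,\ c+r'),\quad\text{where } r+s=r'+s.
\end{align*}
Both types preserve $\sigma:=\alpha+\beta$ and $\sigma+\gamma$. Consider a chain that starts at a triple with $\gamma=0$. Then $\sigma+\gamma=\sigma$ all along the chain. In a move of type (I) this reads $t+c+\sigma=\sigma$. So $t\ll\sigma$, and hence $tm+\sigma n=tn+\sigma n$. Such a move therefore preserves
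\[
\alpha m+\beta n+\sigma n=\alpha(m+n)+\beta(2n).
\]
Moves of type (II) do not change $\alpha$ or $\beta$. This proves the claim.

Extend the homomorphism to $B$, and let $w$ be the image of $\xi$. Then $m+n+w=2n+w$, and (\ref{dag}) holds with $v=2n$. By Step 1, $w\le2n$, so $m+3n=4n$. Adding $-(3n)$ gives $m+n^\circ=n$. If also $n\lhd m$, then $n+m^\circ=m$ in the same way, and $m=n$ by (\ref{inv}).
\end{proof}

The next fact is the key to sufficiency. Its point is that a chain of $\approx$-steps through a larger semimodule can be shortened, at the cost of multiplying by scalars.

\begin{prop}\label{ess}
Every essential extension of an $S$-separative semimodule is $S$-separative.
\end{prop}

\begin{proof}
Let $M\subseteq N$ be essential, with $M$ $S$-separative. By Lemma \ref{tol}(1), it suffices to show that the congruence $\approx^*$ of $N$ restricts to the diagonal of $M$. So let
\[
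m=m_0\approx m_1\approx\cdots\approx m_k=n,\qquad m,n\in M,\quad m_i\in N.
\]
We prove $m=n$ by induction on $k$; the case $k=0$ is trivial. Let $k\ge1$ and $r\ll s$. Then
\[
rm+sn\approx rm_1+sn\approx\cdots\approx rm_{k-1}+sn=rn+sn,
\]
where the last equality holds because $m_{k-1}\lhd n$. This chain has length $k-1$, and its ends lie in $M$. By induction $rm+sn=rn+sn$. Thus $m\lhd n$. Reversing the original chain gives $n\lhd m$, and so $m=n$.
\end{proof}

\begin{lem}\label{mono}
Let $E$ be additively regular and $S$-separative, let $A\subseteq B$, and let $\varphi:A\to E$ be a homomorphism. If $a,b\in A$ and $a\le b$ in $B$, then $\varphi(a)\le\varphi(b)$.
\end{lem}

\begin{proof}
Put $m:=\varphi(a)$ and $n:=\varphi(b)$, and let $r+r'+s=s$. Since $b=a+c$ for some $c\in B$, we have $(r+r')a+sb=sb$, which is an equation in $A$. Hence $rm^\circ+r'm^\circ+sn^\circ=sn^\circ$. All three summands are additively idempotent, so $rm^\circ+sn^\circ=sn^\circ$.

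Put $e:=m^\circ+n^\circ$ and $f:=n^\circ$. Using also $r\le s$ and $e+f=e$, we obtain
\[
re+sf=sf=rf+sf,\qquad rf+se=se=re+se .
\]
Thus $e\approx f$. So $m^\circ+n^\circ=n^\circ$, that is, $m\le n$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Let $M$ be a semimodule over an arbitrary semiring $S$.

\noindent\textup{(A)} The following are equivalent:

(1) $M$ embeds in an injective semimodule;

(2) $M$ has an injective envelope;

(3) $M$ is $S$-separative.

\noindent\textup{(B)} The following are equivalent:

(4) $M$ is injective;

(5) $M$ is $S$-separative and is a retract of a power of $C$;

(6) $M$ is $S$-separative and has no proper essential extension.
\end{thm}

\begin{proof}
(4) $\Longrightarrow$ (5). By Proposition \ref{nec}, $M$ is $S$-separative. By Lemmas \ref{tol}(3) and \ref{char}(1), it embeds in a power of $C$. Being injective, it is a retract of that power.

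(5) $\Longrightarrow$ (4). As a retract of a power of $C$, $M$ is additively regular. Let $A\subseteq B$ and $\varphi:A\to M$. By Lemmas \ref{mono} and \ref{char}(2), $\varphi$ extends to a homomorphism from $B$ to that power. Compose it with the retraction.

(2) $\Longrightarrow$ (1) is trivial, and (1) $\Longrightarrow$ (3) follows from Proposition \ref{nec}.

(3) $\Longrightarrow$ (2). Embed $M$ in a power of $C$. By Zorn's lemma, this power has a congruence that is maximal among those restricting to the diagonal of $M$. The factor $M_1$ is an additively regular essential extension of $M$. By Proposition \ref{ess} it is $S$-separative, so it embeds in a power $U$ of $C$.

By Zorn's lemma again, choose $E$ maximal among the additively regular subsemimodules of $U$ that are essential extensions of $M_1$. Then choose a congruence $\theta$ on $U$ that is maximal among those restricting to the diagonal of $E$. The factor $U/\theta$ is an additively regular essential extension of $E$. By \ref{reg} and Lemma \ref{char}(2), the inclusion $E\to U$ extends to a homomorphism $g:U/\theta\to U$. This map is one-to-one by essentiality. Its image is therefore an additively regular essential extension of $E$, and so equals $E$. Thus $E$ is a retract of $U$.

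Finally, $E$ is essential over $M$, hence $S$-separative by Proposition \ref{ess}. By (5) $\Longrightarrow$ (4), it is injective.

(4) $\Longrightarrow$ (6). We know that $M$ is $S$-separative. A retraction onto $M$ from an essential extension is one-to-one, so the extension is not proper.

(6) $\Longrightarrow$ (4). The envelope given by (A) coincides with $M$.
\end{proof}

Here are some special cases. The last one recovers the theorems of Katsov \cite{Kat} and Il'in \cite{Ili16}.

\begin{cor}\label{cases}
(1) A module $M$ has an injective envelope iff $W(S)m\ne0$ for all nonzero $m\in M$.

(2) A simple semimodule $M$ has an injective envelope iff $W(S)M\ne0$.

(3) Suppose that $1\ll k\cdot1$ for some integer $k\ge1$, as is the case when $S$ is finite. Then a semimodule has an injective envelope iff it is additively regular.

(4) All $S$-semimodules have injective envelopes iff $S$ is additively regular.
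\end{cor}

\begin{proof}
(1) In a module, $m\approx n$ iff $W(S)(m-n)=0$.

(2) Necessity follows from Lemma \ref{tol}(2). If $W(S)M\ne0$, the subtractive subsemimodule $\{m\mid W(S)m=0\}$ is proper, hence zero. Then the zero class of $\approx^*$ is $\{0\}$, so $\approx^*$ is the diagonal.

(3) If $M$ is additively regular and $m\lhd n$, then $m+kn=(k+1)n$, so $m+n^\circ=n$. By (\ref{inv}), $M$ is $S$-separative. Conversely, let $M$ lie in an injective semimodule, and let $1+t+k\cdot1=k\cdot1$. Adding $-(km)$ to $m+tm+km=km$ gives $m+tm=m^\circ$. So $2m+tm=m$, and $tm\in M$.

(4) The semiring is additively regular iff $1\ll1$, and then so are all its semimodules. Hence (3) gives sufficiency. Conversely, let $M$ be generated by $x,y$ subject to the equations that express $x\approx y$. If $M$ is $S$-separative, then $(1,0)$ and $(0,1)$ are joined in $S^2$ by a chain of moves. Each move transfers a summand $r$ from one coordinate to the other, where $r\ll s$ and $s$ is a summand of one of the coordinates. The sum of the coordinates stays equal to $1$, so $r\ll1$. By \ref{ll}, the property that the first coordinate is $\ll1$ is preserved by each move. It holds for $(0,1)$, and hence $1\ll1$.
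\end{proof}

\begin{exa}
Let $S$ be $\{0,1,2,\ldots,\infty\}$ or $[0,\infty]$, with the usual operations. Here $r\ll s$ iff $r=0$ or $s=\infty$, so $m\approx\infty m$ in every semimodule. Conversely, if $\infty$ acts as the identity, then $m\approx n$ gives $m=m+n=n$. So a semimodule has an injective envelope iff $\infty m=m$ for all $m$. In particular, additive regularity, and even additive idempotency, is not sufficient in general.
\end{exa}

Next we determine when there are nontrivial injective semimodules at all.

\begin{thm}\label{exist}
(1) A semiring $S$ has a nonzero injective left semimodule iff $W(S)$ is not right T-nilpotent.

(2) It has an injective left semimodule that is not a module iff $Z(S)$ is not right T-nilpotent.
\end{thm}

\begin{proof}
$\Longrightarrow$. Let $E$ be injective. By Proposition \ref{nec} and Lemma \ref{tol}(2), $W(S)m\ne0$ for all nonzero $m\in E$. Starting from one such $m$, we can choose $h_1,h_2,\ldots\in W(S)$ successively so that every $h_k\cdots h_1m$ is nonzero.

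If $E$ is not a module, it contains an additive idempotent $e\ne0$, namely $m^\circ$ for a noninvertible $m$. For every such $e$ we have $Z(S)e\ne0$. Indeed, otherwise $r+r'+s=s$ would give $re+r'e=0$ and hence $re=0$, so that $W(S)e=0$. Multiples of $e$ are again additively idempotent, so now the $h_i$ can be chosen in $Z(S)$.

$\Longleftarrow$. Let $H$ be $W(S)$ or $Z(S)$, and suppose that it is not right T-nilpotent. Let $K$ be the set of all $x\in S$ such that, for every sequence $(h_i)$ in $H$, some $h_k\cdots h_1x$ is zero. Then $K$ is a proper subtractive left ideal, and $Hx\subseteq K$ implies $x\in K$. So $S/K$ is nonzero, and $H$ annihilates none of its nonzero elements.

Let $N$ be the factor of $S/K$ by a congruence that is maximal among those with zero class $\{0\}$. Then $N$ has the same two properties. By Lemma \ref{tol}, the congruence $\approx^*$ on $N$ has zero class $\{0\}$, and by maximality it is the diagonal. So $N$ has a nonzero injective envelope. If $H=Z(S)$, this envelope is not a module, because $Z(S)$ annihilates every module.
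\end{proof}

\begin{exa}
Let $N$ be the ring of strictly upper triangular integer matrices, indexed by the positive integers, with finitely many nonzero entries. Let $S$ consist of the matrices $k\cdot1+a$ with $k\ge0$ an integer and $a\in N$. Then $W(S)=N$, which is right but not left T-nilpotent. So $S$ has nonzero injective right semimodules but no nonzero injective left semimodule.
\end{exa}

We close the section by deciding when some form of the Baer criterion holds. The construction in part (2) is in the spirit of \cite{Ili10}.

\begin{thm}\label{baer}
(1) If $Z(S)$ is right T-nilpotent, then a semimodule is injective iff it is injective relative to all inclusions $A\subseteq B$ in which $B$ is generated by at most three elements.

(2) Otherwise, for every set of inclusions there is a semimodule that is injective relative to all of them but is not injective.
\end{thm}

\begin{proof}
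(1) Let $M$ pass these tests. By Proposition \ref{nec} and Theorems \ref{main} and \ref{exist}, $M$ is additively regular and has an injective envelope $E$ that is a module. So $M$ is a module too. Modules over $S$ are the same as modules over its ring of differences $D$, and $D$ is generated over $S$ by $1$ and $-1$. By the classical Baer criterion, $M$ is an injective $D$-module. It is therefore a retract of $E$, and hence an injective semimodule.

(2) Define $g\in C$ by $g(s):=0$ if $s$ is additively invertible and $g(s):=\infty$ otherwise. Then $h^\circ+g=g$, and so $h\le g$, for all $h\in C$. By Theorem \ref{main}(B), every injective semimodule therefore has an element lying above all its elements.

By Theorem \ref{exist}, there is an injective $E$ containing a noninvertible element. Let $\kappa$ be an infinite cardinal with $|A|\le\kappa$ for all the given inclusions $A\subseteq B$, and let $\Lambda$ be a set with $|\Lambda|>\kappa$. Let $N\subseteq E^\Lambda$ consist of the elements whose support has cardinality at most $\kappa$. Each homomorphism $A\to N$ has its image in some $E^{\Lambda'}$ with $|\Lambda'|\le\kappa$, and so extends to $B$. But no $w\in N$ lies above all elements of $N$: place a noninvertible element in a coordinate where $w$ vanishes. So $N$ is not injective.
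\end{proof}

\section{On the structure of V-semirings}

A semiring is a \emph{left V-semiring} if all its simple left semimodules are injective. Our starting point is the following reduction.

\begin{thm}[{\cite[Theorem 2.10]{Ili12}; see \cite[Theorem 3.1]{AIKN}}]\label{ilin}
A semiring is a left V-semiring iff it is isomorphic to $R\oplus T$, where $R$ is a left V-ring and $T$ is a zeroic left V-semiring.
\end{thm}

Either summand may be zero. It remains to describe the second one.

\para\label{down}
Until the end of Lemma \ref{dense}, let $S$ be zeroic, say $1+z=z$. If $x\le k$ in a semimodule, then $x+zk=zk$. This has three consequences.
\begin{itemize}
\item A subsemimodule $K$ is subtractive iff it equals $\dn K:=\{x\mid x\le k\text{ for some }k\in K\}$. In particular, $x\le0$ implies $x=0$.
\item If $K$ is subtractive in $N$ and $N\subseteq N'$, then the subsemimodule $\dn K$ of $N'$ meets $N$ in $K$.
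\item If $K$ is a nonzero subsemimodule of a simple semimodule $M$, then $\dn K=M$.
\end{itemize}
We will also use that $\sum u_ixv_i\le(\sum u_i)x(\sum v_i)$ in $S$.

Write $(K:n):=\{t\in S\mid tn\in K\}$. The set $\Omega$ of all subtractive left ideals of $S$ is a left $S$-semimodule, with intersection as addition and with the action
\[
s*I:=(I:s).
\]
Its zero element is $S$, and the annihilator of the element $I$ is $I$ itself. Homomorphisms between subsemimodules of $\Omega$ preserve inclusion, and $s\le s'$ implies $s*I\supseteq s'*I$. For a subtractive ideal $P$, the elements of $\Omega$ annihilated by $P$ form the subsemimodule
\[
\Omega_P:=\{I\in\Omega\mid I\supseteq P\}.
\]

By Zorn's lemma, every proper subtractive left ideal lies in a maximal one. The \emph{core} of a maximal subtractive left ideal $J$ is the largest ideal contained in it, namely $\{x\mid xS\subseteq J\}$. Such cores are subtractive, and we call them \emph{left primitive ideals}. The idea of comparing elements by their annihilators, which underlies the next lemma, comes from \cite[Lemma 1.1]{Ili12}.

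\begin{lem}\label{omega}
(1) For each subtractive subsemimodule $K$ of a semimodule $N$, there is exactly one homomorphism $N\to\Omega$ with kernel $K$, namely $\chi_K(n):=(K:n)$.

(2) Every simple semimodule embeds in $\Omega$. A nonzero subsemimodule of $\Omega$ is simple iff it has no nonzero proper subtractive subsemimodule. Nonzero subsemimodules of simple semimodules are simple.

(3) Let $J$ be a maximal subtractive left ideal with core $P$. Then $M_J:=S*J$ is simple, and $P$ is both its annihilator and the intersection of its members. If $xSy\subseteq P$, then $x\in P$ or $y\in P$.
\end{lem}

\begin{proof}
(1) By \ref{down}, $\chi_K$ is a homomorphism with kernel $K$. If $\varphi$ also has kernel $K$, then $t\in\varphi(n)$ iff $t*\varphi(n)=S$ iff $tn\in K$.

(2) A simple semimodule is embedded by $\chi_0$. Suppose that $0\ne M\subseteq\Omega$ has no nonzero proper subtractive subsemimodule. A congruence on $M$ that is not universal then has trivial zero class. So congruent elements have equal annihilators, and hence are equal. The converse holds by \ref{basic}. The last assertion now follows from \ref{down}.

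(3) If $s*J\ne S$, then $s\notin J$, so $1\le ts+j$ for some $t\in S$ and $j\in J$. Hence $t*(s*J)=(ts+j)*J\subseteq J$. It follows that every nonzero subtractive subsemimodule of $M_J$ contains $J$, and $M_J$ is simple by (2). Both descriptions of $P$ restate its definition. Finally, let $xSy\subseteq P$ and $y\notin P$. Then $x$ annihilates the nonzero subsemimodule generated by $yM_J$, and so annihilates $M_J$ by \ref{down}.
\end{proof}

\para
Let $L$ be a join-semilattice with a least element $0$ and a greatest element $\top\ne0$; we call it a \emph{bounded semilattice}. Its endomorphisms preserving $0$ and $\vee$, written on the right, form a semiring $\End(L)$. An \emph{ideal} of $L$ is a nonempty down-set closed under $\vee$. For an ideal $I$ and an element $a$, define $e_{I,a}\in\End(L)$ by
\[
xe_{I,a}:=0\ \text{ if } x\in I,\qquad xe_{I,a}:=a\ \text{ otherwise}.
\]
A subsemiring of $\End(L)$ is \emph{ideal-dense} if it contains all the $e_{I,a}$. For finite $L$ this is Zumbr\"agel's notion of density \cite{Zum}.

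Let $P$ be a proper subtractive ideal of $S$. For $x\in S$, let $[x]:=\dn(Sx+P)$, the least member of $\Omega_P$ containing $x$. These sets form a bounded semilattice $L_P$ under inclusion, with $[x]\vee[y]=[x+y]$. Its ideals are the sets $\{[x]\mid x\in I\}$ with $I\in\Omega_P$. The rule $[x]s:=[xs]$ defines a semiring homomorphism $\rho_P:S\to\End(L_P)$.

\begin{lem}\label{dense}
For a left primitive ideal $P$, the following are equivalent:

(a) every member of $\Omega_P$ has the form $(P:s)$ with $s\in S$;

(b) $\rho_P(S)$ is ideal-dense.

\noindent If they hold, then $P$ is a maximal subtractive ideal, $\Omega_P$ is simple and an atom, and there is $e\in S$ with
\begin{equation}\label{e}
e*I=P\quad\text{for all } I\in\Omega_P\setminus\{S\}.
\end{equation}
\end{lem}

\begin{proof}
(b) $\Longrightarrow$ (a). Given $I\in\Omega_P$, choose $s$ such that $[xs]=P$ for $x\in I$ and $[xs]=S$ otherwise. Then $I=(P:s)$.

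(a) $\Longrightarrow$ (b). If $(P:s)$ is a two-sided ideal, then $(P:s)Ss\subseteq P$, so it equals $P$ or $S$ by Lemma \ref{omega}(3). Hence $P$ is a maximal subtractive ideal.

Let $P$ be the core of $J$, and write $J=s*P$. Then $s\notin P$, so $1\le p+usv$ for some $p\in P$ and $u,v\in S$. Put $e:=usv$, and let $I\in\Omega_P\setminus\{S\}$. We have $e*I=(p+e)*I\subseteq I$, and therefore $(sv)*I\ne S$. On the other hand, $v*I\supseteq P$ gives $(sv)*I\supseteq s*P=J$. So $(sv)*I=J$, and $e*I=u*J$ does not depend on $I$. Taking $I=P$ shows that this common value is $P$, which proves (\ref{e}). By (\ref{e}) and (a), every nonzero element of $\Omega_P$ generates it. So $\Omega_P$ is an atom, and it is simple by Lemma \ref{omega}(2).

Now let $I=b*P$ be any member of $\Omega_P$, let $a\in S$, and put $t:=bea$. For $I'\in\Omega_P$, (\ref{e}) gives $t*I'=S$ if $a\in I'$, and $t*I'=I$ otherwise. In other words, $xt\in I'$ iff $a\in I'$ or $x\in I$. Thus $[xt]=P$ for $x\in I$, and $[xt]=[a]$ for $x\notin I$. This proves (b).
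\end{proof}

The following is our second main result.

\begin{thm}\label{V}
A semiring is a left V-semiring iff it is isomorphic to $R\oplus S$, where $R$ is a left V-ring and $S$ is a zeroic semiring satisfying these two conditions:
\begin{itemize}
\item[\textup{(V1)}] for every $x\in S$ there are $y,u,v\in S$ with $yx=0$ and $1\le y+uxv$;
\item[\textup{(V2)}] for every left primitive ideal $P$, each subtractive left ideal containing $P$ has the form $(P:s)$ with $s\in S$; equivalently, $\rho_P(S)$ is ideal-dense in $\End(L_P)$.
\end{itemize}
In this case the left primitive ideals of $S$ are its maximal subtractive ideals, and their intersection is zero. The map $P\mapsto\Omega_P$ is a bijection from these ideals onto the isomorphism classes of simple left $S$-semimodules.
\end{thm}

\begin{proof}
By Theorem \ref{ilin}, we need only consider a zeroic semiring $S$.

$\Longrightarrow$. For each maximal subtractive left ideal $J$, the simple semimodule $M_J$ is injective. Fix a retraction $\pi_J:\Omega\to M_J$.

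Suppose that (V1) fails for $x$. The elements lying below some $y+uxv$ with $yx=0$ then form a proper subtractive left ideal. Let $J$ be a maximal one containing it. Since $xS\subseteq J$, the element $x$ annihilates $M_J$. Since $J\supseteq(0:x)=x*\{0\}$, we get
\[
J=\pi_J(J)\supseteq\pi_J(x*\{0\})=x*\pi_J(\{0\})=S,
\]
a contradiction.

To prove (V2), let $P$ be the core of $J$. Every $I\in M_J$ contains $P$, so $I=\pi_J(I)\supseteq\pi_J(P)$. Hence $\pi_J(P)$ is the least member of $M_J$, and Lemma \ref{omega}(3) gives
\begin{equation}\label{top}
P=\pi_J(P)\in M_J .
\end{equation}

We claim that $\pi_J$ has trivial kernel on $\Omega_P$. Suppose that $\pi_J(I)=S$ for some $I\in\Omega_P\setminus\{S\}$. Choose a maximal subtractive left ideal $J'\supseteq I$; its core $P'$ contains $P$. Then $\pi_J(J')=S$, so $\pi_J$ vanishes on $M_{J'}$. On the other hand, $\pi_{J'}(P)\subseteq\pi_{J'}(J')=J'\ne S$. By (\ref{top}), $\pi_{J'}$ is therefore nonzero on the simple semimodule $M_J$, and embeds it in $M_{J'}$. So $P'$ annihilates $M_J$, and $P'=P$. Now (\ref{top}) for $J'$ gives $P\in M_{J'}$, whence $\pi_J(P)=S$. This contradicts (\ref{top}) and proves the claim.

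By Lemma \ref{omega}(1), $\pi_J$ agrees on $\Omega_P$ with the inclusion into $\Omega$. Thus $\Omega_P=M_J$ is simple. Its nonzero subsemimodule $S*P$ is simple too, and hence injective. A retraction $\Omega_P\to S*P$ is nonzero and therefore one-to-one. So $\Omega_P=S*P$, which is (V2).

$\Longleftarrow$. By (V1), every subtractive ideal $P$ has the following property:
\begin{equation}\label{pure}
\text{for each } p\in P \text{ there are } y\in S,\ p'\in P \text{ with } yp=0 \text{ and } 1\le y+p'.
\end{equation}
Let $M$ be simple and $0\ne m\in M$. Choose a maximal subtractive left ideal $J\supseteq(0:m)$, and let $P$ be its core. Suppose that $PM\ne0$. By \ref{down}, $\dn(PM)=M=\dn(Sm)$, so $m\le pm$ for some $p\in P$. Take $y$ and $p'$ as in (\ref{pure}). Then $ym\le ypm=0$, so $y\in J$ and hence $1\in J$, which is absurd. Thus $PM=0$, and $\chi_0$ embeds $M$ in $\Omega_P$. By Lemma \ref{dense}, $\Omega_P$ is an atom, so $M\cong\Omega_P$.

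It remains to show that $\Omega_P$ is injective. Let $N\subseteq N'$, and let $\varphi:N\to\Omega_P$ have kernel $K$. Then $PN\subseteq K$. Put $K':=\dn(K+PN')\subseteq N'$, and let $n\in K'\cap N$. As $\sum p_in_i\le(\sum p_i)(\sum n_i)$, we have $n\le k+pn'$ for some $k\in K$, $p\in P$ and $n'\in N'$. With $y$ and $p'$ as in (\ref{pure}),
\[
n\le yn+p'n\le yk+p'n\in K .
\]
So $n\in K$ by \ref{down}, and $K'\cap N=K$. By Lemma \ref{omega}(1), $\chi_{K'}$ extends $\varphi$. It takes its values in $\Omega_P$, because $PN'\subseteq K'$.

For the final assertions, left primitive ideals are maximal by Lemma \ref{dense}. Conversely, a maximal subtractive ideal is the core of any maximal subtractive left ideal containing it. Each $\Omega_P$ is simple with annihilator $P$, and we have seen that every simple semimodule is of this form. Lastly, let $x$ lie in all left primitive ideals, and take $y$ as in (V1). Then $y$ lies in no maximal subtractive left ideal. So $1\le ty$ for some $t$, and $x\le tyx=0$.
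\end{proof}

For a ring, (V1) expresses left weak regularity and (V2) says that the primitive factor rings are Artinian. Theorem \ref{V} may thus be compared with Baccella's theorem on V-rings with Artinian primitive factors \cite{Bac}. For rings, the condition on the primitive factors is an additional hypothesis. For zeroic semirings it is forced by the injectivity of the simple semimodules.

If all maximal subtractive left ideals are two-sided, then $\Omega_P=\{P,S\}$ for every left primitive $P$, and (V2) is automatic. So a commutative zeroic semiring is a V-semiring iff it satisfies (V1); cf.\ the commutative theory in \cite{Ili12}.

We turn to the problems of \cite{AIKN}. The radical $\mathrm J_s$ of \cite{KN} is the intersection of the annihilators of the simple semimodules. Whether these are also required to be atoms makes no difference below. Problem 1 of \cite{AIKN} asks which V-semirings have $\mathrm J_s=0$, and the answer is that all of them do.

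\begin{cor}\label{Js}
Every left V-semiring is $\mathrm J_s$-semisimple.
\end{cor}

\begin{proof}
A left V-ring has zero Jacobson radical \cite[Theorem 3.75]{Lam}. For the zeroic summand, the semimodules $\Omega_P$ are simple atoms whose annihilators intersect in zero.
\end{proof}

A semiring is \emph{Gelfand} if all the elements $1+s$ are units. An idempotent $g$ is \emph{complemented} if $g+h=1$ and $gh=hg=0$ for some $h$. The next theorem solves Problem 3 of \cite{AIKN}.

\begin{thm}\label{gelfand}
The following conditions on a semiring $S$ are equivalent:

(1) $S$ is a Gelfand left V-semiring;

(2) $S$ is a Gelfand right V-semiring;

(3) $S$ is zeroic, and each of its elements is the product of a unit and a central complemented idempotent.
\end{thm}

\begin{proof}
Condition (3) is left-right symmetric, so we compare it with (1).

(1) $\Longrightarrow$ (3). In the ring summand, $1+(-1)$ is a unit. So this summand is zero, and $S$ is zeroic. Let $P$ be left primitive, and take $e$ as in (\ref{e}). The unit $1+e$ permutes $\Omega_P$ and sends every $I\ne S$ to $I\cap P=P$. Hence $\Omega_P=\{P,S\}$. Consequently every maximal subtractive left ideal equals its core, and $(P:x)=P$ for all $x\notin P$.

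Let $w$ lie in no left primitive ideal. Then $1\le tw$ for some $t$, so $tw$ is a unit and $w$ has a left inverse. This left inverse also lies in no left primitive ideal, and so has a left inverse in turn. Thus $w$ is a unit.

Given $x$, take $y$ as in (V1). Each left primitive ideal contains at least one of $x,y$, because $yx=0$. It does not contain both, because $1\le y+uxv$. So $w:=x+y$ is a unit. Also $xSy=ySx=0$, since the left primitive ideals intersect in zero. Put $g:=w^{-1}x$ and $h:=w^{-1}y$. Then $g+h=1$ and $gSh=hSg=0$. It follows that $g^2=g$ and $gs=gsg=sg$ for all $s$. Finally, $x=wg$.

(3) $\Longrightarrow$ (1). Let $x=wg$ as in (3), and let $h$ be a complement of $g$. Then $hx=0$ and $1=h+w^{-1}x$, so (V1) holds. Since $Sx=Sg$, all left ideals are two-sided, so (V2) holds. If $x=1+s$, then $h+hs=0$ gives $h=0$, and $x$ is a unit.
\end{proof}

A nonzero semiring is \emph{congruence-simple} if it has only the trivial congruences, and \emph{simple} if in addition it has only the trivial ideals. Zumbr\"agel \cite{Zum} represented the finite congruence-simple proper semirings as dense semirings of endomorphisms. For V-semirings such a classification holds in every cardinality.

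\begin{thm}\label{cs}
A proper semiring $S$ is a congruence-simple left V-semiring iff it is isomorphic to an ideal-dense subsemiring of $\End(L)$ for some bounded semilattice $L$. The semilattice $L$ is determined by $S$ up to isomorphism. Such an $S$ is also a right V-semiring iff $L$ has no infinite chain.
\end{thm}

\begin{proof}
$\Longrightarrow$. By Theorem \ref{ilin}, $S$ is zeroic. Let $P$ be any left primitive ideal. The nonzero homomorphism $\rho_P$ is one-to-one, and its image is ideal-dense by Theorem \ref{V}.

$\Longleftarrow$. Let $S\subseteq\End(L)$ be ideal-dense. It is additively idempotent, hence zeroic, and its greatest element is $\infty:=e_{\{0\},\top}$.

Suppose that a congruence identifies distinct $f,g\in S$, say with $af\not\le ag$ for some $a\in L$. Let $I:=\{x\mid x\le ag\}$. Then $e_{\{0\},a}\,f\,e_{I,\top}=\infty$ and $e_{\{0\},a}\,g\,e_{I,\top}=0$. So $\infty$ is congruent to $0$, and every $h$ is congruent to $h+\infty=\infty$. Thus $S$ is congruence-simple. Its only subtractive ideals are then $0$ and $S$. So (V1) and its right-hand version hold, and $0$ is the only left or right primitive ideal.

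For $f\in S$ we have $f\le\infty f=e_{\{0\},\top f}$. Hence the subtractive left ideals of $S$ are exactly the sets
\[
\{f\in S\mid\top f\in I\}=(0:e_{I,\top}),
\]
where $I$ runs over the ideals of $L$. This proves (V2). It also identifies $L$ with the semilattice of those subtractive left ideals that are generated by one element, so $S$ determines $L$.

Similarly, $f\le f\infty=e_{\Ker f,\top}$. Hence the subtractive right ideals of $S$ correspond bijectively to the filters $\mathcal F$ of the lattice of ideals of $L$, by $\mathcal F\mapsto\{f\mid\Ker f\in\mathcal F\}$. The right annihilator of $g$ corresponds to the filter of all ideals containing $\top g$, and every element of $L$ has the form $\top g$. By the right-hand version of Theorem \ref{V}, $S$ is therefore a right V-semiring iff every filter of ideals is generated by a principal ideal. This holds iff all ideals of $L$ are principal and all filters of $L$ are principal. Equivalently, $L$ satisfies both chain conditions, that is, it has no infinite chain.
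\end{proof}

\begin{exa}
Let $L$ be the chain $0<1<2<\cdots<\top$, which has countably many ideals. The maps $e_{I,a}$ generate a countable congruence-simple left V-semiring that is not a right V-semiring. Its opposite satisfies (V1) but not (V2). The three-element distributive lattice satisfies (V2) but not (V1). So the two conditions are independent.
\end{exa}

Simple semirings with an \emph{infinite element}, that is, an additively absorbing one, are V-semirings by \cite[Corollary 3.10]{AIKN}. Our last result shows that there are no other simple proper V-semirings.

\begin{cor}\label{simple}
A simple proper semiring is a left (right) V-semiring iff it is isomorphic to $\End(L)$ for a nonzero finite distributive lattice $L$.
\end{cor}

\begin{proof}
By Theorem \ref{cs} and its right-hand version, a simple proper left or right V-semiring has an infinite element. By \cite[Theorem 5.7]{KNZ}, the simple semirings with an infinite element are exactly the semirings $\End(L)$ with $L$ a nonzero finite distributive lattice. Conversely, these are left and right V-semirings by Theorem \ref{cs}.
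\end{proof}

\end{document}
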